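\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Allocations with optimal tails]{Allocations with optimal tails for\\ random complex zeros and the Ginibre process}
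\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lebesgue measure can be transported to the zeros of the Gaussian entire function so that the displacement exceeds $R$ with probability at most $\exp(-cR^4/\log R)$, while the hole probability rules out any decay faster than $\exp(-CR^4)$. Nazarov, Sodin and Volberg asked whether the logarithm can be removed. We show that it can. We construct one translation-equivariant allocation whose tail is optimal among all invariant transports, up to a bounded shift of $R$ and a polynomial factor. The same holds for the Ginibre process. There we also find the constant: the tail is $\exp(-(\frac14+o(1))R^4)$, which is the hole probability to leading order. The proof adapts to a variable radius the description of the Wasserstein-infinity distance by expansions of sets, which Shu and Wang used for Erd\H{o}s-Tur\'an inequalities. Finally we represent both processes as perturbed lattices with the same tails.
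\end{abstract}

\noindent\textbf{Keywords.} Gaussian entire function, Ginibre process, allocation, Wasserstein distance, Hall's theorem, hole probability

\section{Introduction}
\subsection{Main Theorem}
In 2006, Sodin and Tsirelson \cite{ST2} showed that the zeros of the Gaussian entire function
\[
F(z)=\sum_{k\ge0}\zeta_k\frac{z^k}{\sqrt{k!}},\qquad \zeta_k\text{ independent standard complex Gaussians},
\]
form a randomly perturbed lattice with subgaussian perturbations. The zero set $Z$ is translation invariant in law. Its counting measure $\mu$ has expectation $m$, where $m$ is $1/\pi$ times Lebesgue measure. The \emph{Ginibre process}, which is determinantal with kernel $e^{z\bar w}$ with respect to $e^{-|z|^2}\rd m$, shares these two properties; see \cite{HKPV}. For both processes we ask how far the mass of $m$ must travel to reach $\mu$.

An \emph{allocation} is a map $T=T_Z:\C\to Z$, defined almost everywhere and jointly measurable in $Z$ and the point, such that $m(T^{-1}(y))=1$ for all $y\in Z$ and $T_{Z+z}(x+z)=T_Z(x)+z$. More generally, an \emph{invariant transport} is a random measure $\Gamma$ on $\C\times\C$ with marginals $m$ and $\mu$ whose law is invariant under diagonal translations. It may split mass and use extra randomness. We put
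\begin{equation}
q_\Gamma(R)=\bE\,\Gamma\big(\{(x,y):|x|<1,\ |x-y|>R\}\big),\qquad q_*(R)=\inf_\Gamma q_\Gamma(R).
\end{equation}
For an allocation, $q_\Gamma(R)=\bP(|T(0)|>R)$. Clearly $q_*(R)\ge h(R)$, where $h(R)=\bP(\dist(0,Z)>R)>0$ is the hole probability. It is known that
\begin{equation}\label{hole}
\log h(R)=-\Big(\frac{e^2}{4}+o(1)\Big)R^4\ \text{ for the zeros},\qquad \log h(R)=-\Big(\frac14+o(1)\Big)R^4\ \text{ for Ginibre};
\end{equation}
see \cite{ST3,Nis,GN} and \cite[Section 7.2]{HKPV} respectively.

In the other direction, a refinement of \cite{ST2} gives the tail $\exp(-cR^4/\log R)$ for the zeros; see \cite{NSV,NS}. In the closing section of \cite{NSV}, Nazarov, Sodin and Volberg asked whether there is a transportation with tail $\exp(-cR^4)$. Part (i) below answers this question, and parts (ii) and (iii) sharpen the answer.

\begin{theorem}\label{thm1}
Let $Z$ be the zero set of $F$ or the Ginibre process. There are an allocation $T$ and constants $c,C>0$ with the following properties.
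\begin{enumerate}
\item[\textnormal{(i)}] For all $R\ge1$,
\[
\bP(|T(0)|>R)\le Ce^{-cR^4}.
\]
\item[\textnormal{(ii)}] For all $R\ge 1$,
\[
\bP(|T(0)|>R+C)\le CR^7q_*(R).
\]
\item[\textnormal{(iii)}] For the Ginibre process, as $R\to\infty$,
\[
\log\bP(|T(0)|>R)=-\Big(\frac14+o(1)\Big)R^4 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the definition of $q_*(R)$ the transport may depend on $R$. Part (ii) says that a single allocation competes with all of them.
\end{remark}

\begin{remark}
For the zeros, $T$ attains the best rate $\liminf_{R\to\infty}-R^{-4}\log q_*(R)$, and this rate lies in $(0,e^2/4]$. We do not determine whether it equals $e^2/4$.
\end{remark}

Parts (i) and (ii) use only three properties of the process. In them $C_0\ge1$ is a constant.
\begin{itemize}
\item ({\bf H1}) $Z$ is simple and translation invariant, and $\bE\mu=m$. There is a vector field $J=J_Z\in L^1_{\rm loc}(\C;\R^2)$, measurable and equivariant as a function of $Z$, with $\Div J=\mu-m$.
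\item ({\bf H2}) Let $r\ge1$, and let $V$ be a smooth vector field with $|V|\le r$ and $|\nabla V|\le1$ whose support is covered by $k$ discs of radius $r$. Then
\[
\log\bE\exp\Big(\theta\int V\cdot J\rd x\Big)\le C_0k(\theta^2r^4+r^2),\qquad 0\le\theta\le1/C_0 .
\]
\item ({\bf H3}) $h(R)\ge\exp(-C_0R^4)$ for $R\ge1$.
\end{itemize}
We call a function $\rho:\C\to[1,\infty)$ \emph{slow} if $\rho^2$ is $1$-Lipschitz.

\begin{theorem}\label{thm2}
Assume \textnormal{({\bf H1})--({\bf H3})}. There are a slow function $\rho=\rho_Z$, measurable and equivariant, and an allocation $T$ with $|T(x)-x|\le\rho(x)$, such that for all $R\ge1$
\begin{equation}\label{thm2_1}
\bP(\rho(0)>R)\le Ce^{-cR^4},\qquad \bP(\rho(0)>R+C)\le CR^7q_*(R).
\end{equation}
\end{theorem}

Let us place these results in the literature. The closest work is \cite{ST2}, which already combines the marriage lemma with a random radius and a Whitney-type partition of unity; a deterministic counterpart is \cite{ST4}. The gradient flow allocation of \cite{NSV} is explicit, but its tail has exponent $8/5$ in place of $4$. For the Ginibre process and other hyperuniform processes, moment bounds for the displacement are proved in \cite{LY,BDG,HL}, and averaged costs for normal matrix models are studied in \cite{GA}. We know of no earlier bound $e^{-cR^4}$ for either process. Tails of the order of the hole probability, up to a constant in the exponent, are known for the Poisson process in dimension at least three \cite{MT} and for independently perturbed lattices \cite{ESY}.

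\subsection{Application on Perturbed Lattices}
Let $\Lambda=\sqrt\pi\,\bZ^2$. The following statement removes the logarithm from the lattice version of the Sodin-Tsirelson theorem.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, there is a random field $(\xi_k)_{k\in\Lambda}$, jointly invariant with $Z$ under $\Lambda$, such that $k\mapsto k+\xi_k$ is a bijection from $\Lambda$ onto $Z$ and $|\xi_k|\le\rho(k)+2$. For the two processes of Theorem \ref{thm1}, statements \textnormal{(i)--(iii)} hold with $\xi_0$ in place of $T(0)$.
\end{theorem}

We also obtain the optimal Wasserstein-infinity cost in a large window.

\begin{corollary}\label{cor}
For the Ginibre process, almost surely
\[
\operatorname*{ess\,sup}_{|x|\le\ell}|T(x)-x|=(1+o(1))(8\log\ell)^{1/4}\qquad\text{as }\ell\to\infty,
\]
and the lower bound holds for every transport from $m$ to $\mu$.
\end{corollary}

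\subsection{Method}
We outline the three ingredients of the proof.

\subsubsection{Hall's condition}
Shu and Wang \cite{SW} derive from Hall's theorem the formula
\begin{equation}\label{SW}
d_\infty(\nu_1,\nu_2)=\sup\{r:\ \nu_1(S)>\nu_2(S_r)\text{ for some set }S\},
\end{equation}
where $S_r$ is the open $r$-neighborhood of $S$. Our processes have holes of every size, so $d_\infty(m,\mu)=\infty$ and the radius has to depend on the point. In Section \ref{sec_hall} we show that Hall's condition for a slow radius $\rho$ produces an allocation. Conversely, each local violation of the inequality $\nu_1(S)\le\nu_2(S_r)$ forces every transport to move some mass far.

\subsubsection{Regularization and layers}
To verify Hall's condition we follow the scheme of \cite{SW}. We regularize the set by measuring distances from the complement of its expansion, and we test $\mu-m$ against a smoothed indicator function. The error is a flux through a boundary layer, and we compare it with the area of an adjacent layer. Only averages of $J$ at the local scale $\rho$ enter, and no pointwise bound on a potential is needed. This is why no logarithm appears.

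\subsubsection{Long and short boundaries}
This comparison loses a constant factor in the radius. To recover it, we split the layer into connected components in Section \ref{sec_local}. A long component can fail only with probability far below the hole probability. A short component can fail only through a local violation of Hall's condition, which no transport can avoid. This gives Theorem \ref{thm2} in Section \ref{sec_main}, and we check its hypotheses in Section \ref{sec_two}. In Section \ref{sec_opt} we replace the layer comparison by its sharp form, due to Kneser \cite{Kne}, and deduce that a round hole is the cheapest violation for the Ginibre process.

\subsection{Notations}
The open disc is $B(x;r)$, so that $m(B(x;r))=r^2$. We write $\nu(f)=\int f\rd\nu$ and $X(f)=\mu(f)-m(f)$. The symbol $\rd x$ and the norm $\|\cdot\|_2$ refer to Lebesgue measure. We put $S_r=\{x:\dist(x,S)<r\}$. By the Brunn-Minkowski inequality,
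\begin{equation}\label{BM}
m(S_r)\ge m(S)+r^2\qquad\text{for nonempty bounded Borel sets }S.
\end{equation}
For a slow function $\rho$ we write $x\sim y$ if $y\in Z$ and $|x-y|\le\rho(x)$, and $N(K)=\{x:x\sim y\text{ for some }y\in K\}$. The definition of slowness gives
\begin{equation}\label{slow}
|\rho(x)-\rho(y)|\le\frac{|x-y|}{\rho(x)+\rho(y)},\qquad
\begin{aligned}|x-y|\le\rho(x)&\ \Longrightarrow\ |x-y|\le\rho(y)+1,\\ |x-y|>\rho(x)&\ \Longrightarrow\ |x-y|>\rho(y)-1.\end{aligned}
\end{equation}
Constants $c,C$ may change from line to line. In Section \ref{sec_local} they are absolute. Elsewhere they may depend on $C_0$, and $C_n$ may also depend on $n$.

\section{Hall's condition with a variable radius}\label{sec_hall}
In this section $Z$ is a simple translation invariant point process with $\bE\mu=m$. The first lemma is a version of a standard duality argument.

\begin{lemma}\label{lem_hall}
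Let $\rho=\rho_Z$ be slow, measurable and equivariant, with $\bE\rho(0)^2<\infty$. Suppose that almost surely
\begin{equation}\label{hall}
\#K\le m(N(K))\qquad\text{for all finite }K\subset Z.
\end{equation}
Then there is an allocation with $|T(x)-x|\le\rho(x)$. There is also a $\Lambda$-invariant random bijection $k\mapsto k+\xi_k$ from $\Lambda$ onto $Z$ with $|\xi_k|\le\rho(k)+2$.
\end{lemma}

\begin{proof}
Apply \eqref{hall} to $K=\{y:0\sim y\}$. By \eqref{slow}, $\#K\le(2\rho(0)+2)^2$. Hence $\bE\sum_{y:0\sim y}\delta_{(Z,y)}$ is a finite measure.

Let $\cW$ be the set of measurable equivariant functions $w_Z(x,y)\ge0$ which vanish unless $x\sim y$ and satisfy $\sum_yw(x,y)\le1$. We identify $w$ with $w_Z(0,y)$. Then $\cW$ is a closed, convex, uniformly bounded subset of $L^1$ of this finite measure, so it is weakly compact. Let $\bP^0$ be the Palm distribution of $Z$ and put $Mw=\int w(x,0)\rd m(x)$. For a bounded function $\varphi$ on the Palm space write $\varphi(y)=\varphi(Z-y)$. The mass transport principle gives
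\begin{equation}\label{mtp}
\bE^0[\varphi(0)\,Mw]=\bE\sum_yw(0,y)\varphi(y).
\end{equation}
In particular $M$ is a bounded operator into $L^1(\bP^0)$.

Suppose that no $w\in\cW$ has $Mw\ge1$. Separating $M\cW$ from $\{g\ge1\}$, we find a bounded $\varphi\ge0$ with
\[
\bE^0\varphi(0)>\sup_{w\in\cW}\bE\sum_yw(0,y)\varphi(y)=\bE\max_{y:0\sim y}\varphi(y),
\]
where an empty maximum is $0$. So for some $t>0$ the set $K=\{y\in Z:\varphi(y)>t\}$ satisfies $\bP^0(0\in K)>\bP(0\in N(K))$. But \eqref{hall} applied to $K\cap B(0;\ell)$ gives
\[
\ell^2\,\bP^0(0\in K)\le\ell^2\,\bP(0\in N(K))+\int_{|x|\ge\ell}\bP\big(\rho(0)\ge|x|-\ell\big)\rd m(x).
\]
The integral is $O(\ell)$, which is a contradiction for large $\ell$.

Thus some $w\in\cW$ has $Mw\ge1$. By \eqref{mtp} with $\varphi=1$, almost surely $\int w(x,y)\rd m(x)=1$ for all $y\in Z$ and $\sum_yw(x,y)=1$ for almost all $x$. For each nonempty finite $Y\subset Z$, the set $P_Y$ of points $x$ with $\{y:x\sim y\}=Y$ is bounded. Order $Y$ lexicographically. Cut $P_Y$ by vertical lines, from left to right, into pieces of mass $\int_{P_Y}w(x,y)\rd m(x)$ for $y\in Y$, and send each piece to its point $y$. This defines $T$.

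For the second statement let $Q_k$ be the square of side $\sqrt\pi$ centered at $k\in\Lambda$. The matrix $m(Q_k\cap T^{-1}(y))$ is doubly stochastic, and each row and column has finitely many nonzero entries. By Hall's theorem for locally finite graphs, its support contains a perfect matching. Any such matching has $|\xi_k|\le\rho(k)+2$. Choose the lexicographically first one, and average the law of $(\mu,\rho,\xi)$ over the translations by $\Lambda\cap[-\ell,\ell]^2$. The marginal law of $(\mu,\rho)$ does not change, so the averages are tight. The set of triples with $\rho$ slow, $|\xi_k|\le\rho(k)+2$ and $\sum_k\delta_{k+\xi_k}=\mu$ is closed for vague, locally uniform and coordinatewise convergence respectively. Hence any weak limit point as $\ell\to\infty$ has the required properties.
\end{proof}

We say that a compact set $K$ is \emph{$r$-violating} if $\mu(K)>m(K_r)$ or $m(K)>\mu(K_r)$. Let $\cH_n(r)$ be the event that $B(0;nr+1)$ contains an $r$-violating set.

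\begin{lemma}\label{lem_obs}
For $n\ge1$, $r\ge2$ and every invariant transport $\Gamma$,
\[
\bP(\cH_n(r))\le2(nr+2)^2q_\Gamma(r-2).
\]
\end{lemma}

\begin{proof}
Call a pair $(x,y)$ long if $|x-y|>r-2$, and let $B=B(0;nr+2)$. Suppose $\mu(K)>m(K_r)$. Pairs that end in $K$ and are not long start in $K_{r-1}$, and $m(K_{r-1})\le\mu(K)-1$ by \eqref{BM}. So the long pairs ending in $B$ have mass at least $1$.

Suppose $m(K)>\mu(K_r)$. Pairs that start in $K_1$ and are not long end in $K_r$, and $\mu(K_r)\le m(K_1)-1$. So the long pairs starting in $B$ have mass at least $1$.

By the mass transport principle, each of these two masses has expectation $m(B)q_\Gamma(r-2)$. Markov's inequality finishes the proof.
\end{proof}

\section{From local conditions to Hall's condition}\label{sec_local}
This section is deterministic. We fix a locally finite set $Z$, a field $J\in L^1_{\rm loc}$ with $\Div J=\mu-m$, and an integer $n\ge1$.

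Let $\cV_n(y,r)$ be the set of smooth vector fields $V$ with compact support in $B(y;nr)$, such that the support is covered by $2n$ discs of radius $r$ and $|\nabla^jV|\le r^{-1-j}$ for $0\le j\le4$. Put
\[
\Phi_n(y,r)=\sup_{V\in\cV_n(y,r)}\int V\cdot J\rd x .
\]
The absolute constant $\epsilon_0\in(0,1)$ in the next definition is fixed in Step 4 below.

\begin{definition}\label{def_bad}
A pair $(y,r)\in\C\times\mathbb{N}$ is \emph{bad} if $\Phi_n(y,r)>\epsilon_0nr^2$, or if $n\ge2$ and $B(y;nr)$ contains an $r$-violating set.
\end{definition}

\begin{proposition}\label{prop_local}
Let $\rho\ge1000n$ be slow, and suppose that $\rho(y)\ge r+n+2$ for every bad pair $(y,r)$. Then \eqref{hall} holds.
\end{proposition}

\begin{proof}
By \eqref{slow}, $\rho$ is $10^{-3}$-Lipschitz, and $|\rho-\rho(y)|\le n$ on $B(y;n\rho(y))$.

Take a maximal family of disjoint discs $B(y_i;\rho_i/100)$, where $\rho_i=\rho(y_i)$. The discs $B(y_i;\rho_i/40)$ cover the plane. By a volume count, each disc $B(y_i;2\rho_i)$ meets at most $C$ of the other such discs. Put $B_i=B(y_i;\rho_i/20)$, and take a partition of unity $\chi_i\in C_c^\infty(B_i)$ with $\chi_i\ge0$ and $|\nabla^j\chi_i|\le C\rho_i^{-j}$ for $j\le5$. Let
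\[
r_i=\lfloor\rho_i\rfloor-n-1\ge0.99\rho_i .
\]
Since $r_i+n+2>\rho_i$, the pair $(y_i,r_i)$ is not bad. Moreover $\rho\ge r_i+1$ on $B(y_i;nr_i)$. A chain of at most $2n$ discs $B_j$ that starts with $B_i$, and in which consecutive discs meet, lies in $B(y_i;nr_i/2)$.

{\bf Step 1}: \emph{regularization.} Fix a nonempty finite $K\subset Z$. The set $N=N(K)$ is compact. Define
\[
s(x)=\dist(x,\C\setminus N),\qquad A=\{s\ge\rho-1\},\qquad L=\{x\in N:s(x)\le\rho(x)-1\}.
\]
By \eqref{slow} we have $K\subset A$. So it suffices to prove $\mu(A)\le m(N)$. Our test function is
\[
f=\sum_{i:\,s(y_i)>\rho_i/2}\chi_i .
\]
It equals $0$ where $s\le0.4\rho$ and $1$ where $s\ge0.6\rho$. Hence $1_A\le f\le1_N$, and $\nabla f$ is supported in the compact set $L$. Outside $L$ the three functions $1_A,f,1_N$ agree.

Let $\cI$ be the finite set of indices with $B_i\cap L\ne\emptyset$. Let $W$ run through the connected components of $\bigcup_{i\in\cI}B_i$, and let $\cI_W$ be the set of $i\in\cI$ with $B_i\subset W$.

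{\bf Step 2}: \emph{the area of the layer.} We claim that
\begin{equation}\label{surplus}
\int_W(1_N-f)\rd m\ge c\sum_{i\in\cI_W}\rho_i^2 .
\end{equation}
Let $i\in\cI_W$ and $x\in B_i\cap L$. We find a point $x'$ with $s(x')=\rho(x')/5$ and $|x-x'|\le\rho(x)$, joined to $x$ by a segment in $L$.
\begin{itemize}
\item If $s(x)\ge\rho(x)/5$, move from $x$ towards a nearest point of $\overline{\C\setminus N}$. Then $s$ decreases at unit speed, so we stay in $L$ until $s=\rho/5$.
\item If $s(x)<\rho(x)/5$, move towards a point $y\in K$ with $x\sim y$. This segment lies in $N$ because $\rho$ is $1$-Lipschitz. Since $y\in A$, there is a first point on it with $s=\rho/5$.
\end{itemize}
On the disc $D_i=B(x';\rho(x')/10)$ we have $0<s<0.4\rho$. Thus $D_i\subset L\cap W$ and $1_N-f=1$ on $D_i$. The discs $D_i\subset B(y_i;2\rho_i)$ have bounded overlap, and \eqref{surplus} follows. Since $D_i$ is larger than $B_i$, we also see that $\#\cI_W\ge2$.

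{\bf Step 3}: \emph{splitting.} The field $1_W\nabla f$ is smooth, curl free and supported in the compact set $L\cap W$. So it is the gradient of a function $f_W\in C_c^\infty(\C)$, and $f=\sum_Wf_W$. Put
\[
a_W=f_W+(1_A-f)1_W,\qquad b_W=f_W+(1_N-f)1_W .
\]
Then $1_A=\sum_Wa_W$, $1_N=\sum_Wb_W$ and $a_W\le f_W\le b_W$. It remains to prove for each $W$ that
\begin{equation}\label{goal}
\mu(a_W)\le m(b_W).
\end{equation}

{\bf Step 4}: \emph{the case $\#\cI_W>n$.} Join two indices in $\cI_W$ if their discs meet. This graph is connected and has bounded degree. Walking around a spanning tree, we get a sequence of $2(\#\cI_W-1)$ vertices, with consecutive ones adjacent, which lists each vertex at least once and at most $C$ times. Cut it into blocks of lengths between $n$ and $2n$.

For a block starting at $i$, let $V$ be the sum of $\chi_j\nabla f_W$ over the vertices $j$ that are listed for the first time in this block. Then $\pm V/C\in\cV_n(y_i,r_i)$. As $(y_i,r_i)$ is not bad,
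\[
\Big|\int V\cdot J\rd x\Big|\le C\epsilon_0nr_i^2\le C\epsilon_0\sum_{j\text{ in the block}}\rho_j^2 ,
\]
where the last sum counts repetitions. These fields $V$ add up to $\nabla f_W$. Therefore
\[
X(f_W)=-\int\nabla f_W\cdot J\rd x\le C\epsilon_0\sum_{j\in\cI_W}\rho_j^2 .
\]
We fix $\epsilon_0$ so that $C\epsilon_0$ is at most the constant $c$ in \eqref{surplus}. Then $\mu(a_W)\le m(f_W)+X(f_W)\le m(b_W)$.

{\bf Step 5}: \emph{the case $\#\cI_W\le n$.} By Step 2, $n\ge2$. Fix $i\in\cI_W$ and write $r=r_i$. Then $W\subset B(y_i;nr/2)$, and $f_W,a_W,b_W$ vanish outside this disc.

Since $W$ is connected, $f-f_W$ equals a constant $\tau$ on $W$. The function $f_W$ is locally constant outside $L\cap W$. Each component of $\C\setminus(L\cap W)$ meets $W\setminus L$, where $f\in\{0,1\}$. Hence $f_W+\tau\in\{0,1\}$ outside $L\cap W$, and in particular $\tau\in\{0,1\}$. It follows that
\[
a_W+\tau=1_{A'},\qquad b_W+\tau=1_{N'}
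\]
for some Borel sets $A'\subset N'$.

Define $\sigma=\min(s,r)$ on $W$ and $\sigma=r(f_W+\tau)$ outside $L\cap W$. The two definitions agree on $W\setminus L$, because $\rho-1\ge r$ on $W$. So $\sigma$ is locally $1$-Lipschitz, hence $1$-Lipschitz. It equals $r$ on $A'$ and $0$ outside $N'$. Thus $\dist(A',\C\setminus N')\ge r$.

Now we use that $B(y_i;nr)$ contains no $r$-violating set. If $\tau=0$, we apply this to the closure of $A'$ and get
\[
\mu(A')\le m(A'_r)\le m(N').
\]
If $\tau=1$, we apply it to the closure of $S=\C\setminus N'$ and get
\[
m(S)\le\mu(S_r)\le\mu(\C\setminus A').
\]
In both cases this is \eqref{goal}.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec_main}
We need a bound on the flux. Its proof is in Section \ref{sec_app}.

\begin{lemma}\label{lem_flux}
Assume \textnormal{({\bf H1})} and \textnormal{({\bf H2})}. There is $c_1>0$, independent of $n$, such that for all $n,r\ge1$
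\[
\bP\Big(\sup_{|y|\le1}\Phi_n(y,r)>\epsilon_0nr^2\Big)\le C_n\exp(-c_1nr^4).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each $n$ define $\rho^{(n)}$ by
\[
\rho^{(n)}(x)^2=\max\Big\{(1000n)^2,\ \sup_{(y,r)\text{ bad}}\big[(r+n+2)^2-|x-y|\big]\Big\}.
\]
This function is equivariant. If it is finite at one point, then it is slow and satisfies the hypotheses of Proposition \ref{prop_local}.

It is also measurable. For fixed $r$ the bad points $y$ form an open set, so rational $y$ suffice in the supremum. The class $\cV_n(y,r)$ is separable. Finally, $B(y;nr)$ contains an $r$-violating set if and only if there is a finite $Y\subset Z$ such that either $Y\subset B(y;nr)$ and $\#Y>m(Y_r)$, or $m(\{x\in B(y;nr):B(x;r)\cap Z\subset Y\})>\#Y$.

Let $R\ge1000n$. If $\rho^{(n)}(0)>R+n+4$, then there is a bad pair with $r>R+2$ and $|y|\le(r+n+2)^2$. Covering this disc by $C_nr^4$ unit discs and using Lemma \ref{lem_flux}, we get
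\begin{equation}\label{tail}
\bP\big(\rho^{(n)}(0)>R+n+4\big)\le C_n\sum_{r>R+2}r^4\Big(e^{-c_1nr^4}+1_{n\ge2}\,\bP(\cH_n(r))\Big).
\end{equation}

First take $n=1$. Then $\bP(\rho^{(1)}(0)>R)\le Ce^{-cR^4}$. Proposition \ref{prop_local} and Lemma \ref{lem_hall} give an allocation with this tail, so
\begin{equation}\label{crude}
q_*(R)\le Ce^{-cR^4}.
\end{equation}

Now fix $n\ge2$ with $c_1n\ge C_0$, and put $\rho=\rho^{(n)}$. By ({\bf H3}), $e^{-c_1nr^4}\le h(r-2)\le q_*(r-2)$ for $r\ge3$. So \eqref{tail} and Lemma \ref{lem_obs} give
\[
\bP(\rho(0)>R+n+4)\le C\sum_{r>R+2}r^6q_*(r-2).
\]
With \eqref{crude}, this proves the first bound in \eqref{thm2_1}. For the second, split the sum at $r=C_2R$. The lower part is at most $CR^7q_*(R)$, since $q_*$ is nonincreasing. If $C_2$ is large, then by \eqref{crude} the upper part is at most $Ce^{-C_0R^4}\le Cq_*(R)$. The range $1\le R\le1000n$ is covered by enlarging $C$. Proposition \ref{prop_local} and Lemma \ref{lem_hall} provide $T$.
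\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The bijection comes from Lemma \ref{lem_hall} with the same $\rho$. It satisfies
\[
h(R)\le\bP(|\xi_0|>R)\le\bP(\rho(0)>R-2).
\]
The upper bounds in Theorem \ref{thm1} are all proved for $\rho(0)$, in \eqref{thm2_1} and in \eqref{sharp} below. So they hold for $\xi_0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}, parts (i) and (ii)}\label{sec_two}
We verify ({\bf H1})--({\bf H3}) for the two processes. Condition ({\bf H3}) follows from \eqref{hole}.

The field $J$ is given by the same formula in both cases. Let $G(z)=\frac1{2\pi}\log|z|$. Let $\phi$ be a smooth radial probability density supported in the unit disc, and put $\phi_j=4^{-j}\phi(2^{-j}\cdot)$. By the mean value property, $G_j=G-G*\phi_j$ has compact support. Define
\[
J_j=\nabla G_j*(\mu-m),\qquad\text{so that}\qquad\Div J_j=(\mu-m)-\phi_j*(\mu-m).
\]
Each $J_j$ is a measurable equivariant function of $Z$. We will show that $J_j$ converges almost surely in $L^1_{\rm loc}$, and we let $J$ be the limit.

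\begin{proof}[Proof for the zeros of $F$]
Let $F^*(z)=F(z)e^{-|z|^2/2}$ and $u=\log|F^*|$. Then $\Delta u=2\pi(\mu-m)$, and so $2\pi J_j=\nabla u-\nabla\phi_j*u$. Each $F^*(z)$ is a standard complex Gaussian, so $\bE|\nabla\phi_j*u|(x)\le C2^{-j}$. Thus $J_j\to J=\nabla u/2\pi$ almost surely in $L^1_{\rm loc}$. This gives ({\bf H1}).

For ({\bf H2}) we sample $F^*$ on a sparse lattice; arguments of this kind appear in \cite{NSV,NSV2}. We have
\[
|\bE F^*(z)\overline{F^*(w)}|=e^{-|z-w|^2/2},\qquad\sum_{0\ne\lambda\in3\bZ^2}e^{-|\lambda|^2/2}<\frac12 .
\]
Hence for distinct $\lambda_1,\dots,\lambda_M\in3\bZ^2$ and any $z$, the covariance matrix of $(F^*(z+\lambda_i))_{i\le M}$ has its eigenvalues in $[\frac12,\frac32]$. The density of this vector is therefore at most $\prod_i\frac2\pi e^{-2|v_i|^2/3}$. Since $\max(|v|,|v|^{-1})e^{-2|v|^2/3}$ is integrable on $\C$,
\[
\bE\exp\Big(\sum_{i\le M}|u(z+\lambda_i)|\Big)\le C^M .
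\]
Let $U$ be the union of the squares $\lambda_i+[0,3)^2$. Averaging over $z\in[0,3)^2$ and using Jensen's inequality, we get $\bE\exp(\frac19\int_U|u|\rd x)\le C^M$.

If $V$ is as in ({\bf H2}), its support lies in such a set $U$ with $M\le Ckr^2$, and
\[
\Big|\int V\cdot J\rd x\Big|=\frac1{2\pi}\Big|\int u\Div V\rd x\Big|\le\int_U|u|\rd x .
\]
So ({\bf H2}) holds when $C_0$ is large.
\end{proof}

For the Ginibre process we use an inequality of Berman \cite{Ber1,Ber2}. The spherical ensemble with $M$ points is, after stereographic projection, the determinantal process with kernel $M(1+z\bar w)^{M-1}$ with respect to $(1+|z|^2)^{-M-1}\rd m$. Berman's inequality states that for smooth $f$ on the sphere, the centered linear statistic $Y_f$ of this process satisfies
\[
\log\bE e^{Y_f}\le\frac{M}{M+1}\cdot\frac1{8\pi}\int|\nabla f|^2 .
\]
After dilation by $\sqrt M$ the kernel and the weight converge locally uniformly to those of the Ginibre process. The Dirichlet integral is conformally invariant. So Fatou's lemma, followed by mollification of $f$, gives for the Ginibre process
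\begin{equation}\label{berman}
\log\bE e^{X(f)}\le\frac{\|\nabla f\|_2^2}{8\pi},\qquad\bP(|X(f)|\ge t)\le2\exp\Big(-\frac{2\pi t^2}{\|\nabla f\|_2^2}\Big)
\end{equation}
for all compactly supported Lipschitz $f$ and $t>0$.

\begin{proof}[Proof for the Ginibre process]
By \eqref{berman}, $\bE|X(f)|\le C\|\nabla f\|_2$. The kernel $\nabla(G_{j+1}-G_j)$ is smooth and compactly supported, and by scaling its gradient has $L^2$ norm $C2^{-j}$. Also $\|\nabla\phi_j\|_2=C4^{-j}$. Therefore
\[
\bE|J_{j+1}(x)-J_j(x)|\le C2^{-j},\qquad\bE|\phi_j*(\mu-m)|(x)\le C4^{-j}.
\]
So $J_j$ converges almost surely in $L^1_{\rm loc}$ to a field with divergence $\mu-m$. This gives ({\bf H1}).

Let $V$ be as in ({\bf H2}). Then $\int V\cdot J_j\rd x=X(f_j)$ with $f_j=-G_j*\Div V\in C_c^\infty$. By Plancherel's identity, $\|\nabla f_j\|_2\le\|V-\phi_j*V\|_2\le2\|V\|_2$. Now \eqref{berman} and Fatou's lemma give
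\[
\log\bE\exp\Big(\theta\int V\cdot J\rd x\Big)\le\frac{\theta^2}{2\pi}\|V\|_2^2\le k\theta^2r^4 ,
\]
which is ({\bf H2}).
\end{proof}

\section{Optimality of the hole for the Ginibre process}\label{sec_opt}
In this section we prove Theorem \ref{thm1} (iii) and Corollary \ref{cor}. We start from Kneser's inequality \cite{Kne}, and include its proof because our sets may be unbounded.

\begin{lemma}\label{lem_kneser}
Let $S$ be a nonempty closed set, $s=\dist(\cdot,S)$ and $\alpha(r)=m(\{0<s<r\})$. Then $\alpha(tr)\ge t^2\alpha(r)$ for $0<t<1$.
\end{lemma}

\begin{proof}
Let $p(x)$ be a point of $S$ nearest to $x$. Adding the inequalities $|x-p(x)|^2\le|x-p(x')|^2$ and $|x'-p(x')|^2\le|x'-p(x)|^2$ gives $(x-x')\cdot(p(x)-p(x'))\ge0$. Hence $\Psi(x)=tx+(1-t)p(x)$ satisfies $|\Psi(x)-\Psi(x')|\ge t|x-x'|$. Also $s(\Psi(x))=ts(x)$. So $\{0<s<r\}$ is the image of a subset of $\{0<s<tr\}$ under a $t^{-1}$-Lipschitz map.
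\end{proof}

\begin{lemma}\label{lem_test}
Let $K$ be $r$-violating. Then there are a $(2/r)$-Lipschitz function $g$ vanishing outside $K_r$ and a number $a$ such that
\[
\frac12\le a\le\frac{m(K_r)}{2r^2},\qquad|X(g)|\ge ar^2,\qquad\|\nabla g\|_2^2\le4\pi a .
\]
\end{lemma}

\begin{proof}
Take $S=K$ if $m(K)>\mu(K_r)$, and $S=\C\setminus K_r$ otherwise. With the notation of Lemma \ref{lem_kneser}, put $L=\{0<s<r\}\subset K_r$, $\sigma=\min(s/r,1)$ and $a=\alpha(r)/(2r^2)$. We have $a\ge\frac12$ by \eqref{BM}, applied to $K$ in the first case and to $\{s\ge r\}\supset K$ in the second. By Lemma \ref{lem_kneser},
\[
\int_L(1-\sigma^2)\rd m=\int_0^12t\,\alpha(tr)\rd t\ge ar^2,\qquad\text{and hence}\qquad\int_L\sigma^2\rd m\le ar^2 .
\]
It follows that $\|\nabla(\sigma^2)\|_2^2\le4\pi r^{-2}\int_L\sigma^2\rd m\le4\pi a$.

In the first case take $g=1-\sigma^2$. Then $\mu(g)\le\mu(K_r)<m(K)$ and $m(g)\ge m(K)+ar^2$. In the second case take $g=\sigma^2$. Then $\mu(g)\ge\mu(K)>m(K_r)$ and $m(g)\le m(K_r)-ar^2$.
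\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} \textnormal{(iii)}]
Let $n$ be as in the proof of Theorem \ref{thm2}. Let $\mathcal G$ be the set of pairs $(g,a)$ in which $g$ is $2$-Lipschitz and vanishes outside $B(0;n+2)$, $\frac12\le a\le(n+2)^2$, and $\|\nabla g\|_2^2\le4\pi a$. By Lemma \ref{lem_test}, on the event $\cH_n(r)$ some $(g,a)\in\mathcal G$ satisfies $|X(g(\cdot/r))|\ge ar^2$.

Fix a small $\delta>0$. By the Arzel\`a-Ascoli theorem, $\mathcal G$ contains a finite $\delta$-net for the distance $\|g-g'\|_\infty+|a-a'|$. Applying \eqref{berman} to a dilate of a fixed cutoff function shows that $\mu(B(0;(n+2)r))\le C_nr^2$ outside an event of probability $2e^{-r^4}$. On $\cH_n(r)$ and outside this event, some $(g',a')$ in the net satisfies $|X(g'(\cdot/r))|\ge(a'-C_n\delta)r^2$. The Dirichlet integral is invariant under dilations. So by \eqref{berman}, for each element of the net this has probability at most
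\[
2\exp\Big(-\frac{(a'-C_n\delta)^2}{2a'}r^4\Big)\le2\exp\Big(-\Big(\frac14-C_n\delta\Big)r^4\Big).
\]
The net does not depend on $r$, and $\delta$ is arbitrary. Hence $\log\bP(\cH_n(r))\le-(\frac14-o(1))r^4$. Since $c_1n\ge1$, \eqref{tail} now gives
\begin{equation}\label{sharp}
\log\bP(\rho(0)>R)\le-\Big(\frac14-o(1)\Big)R^4 .
\end{equation}
The matching lower bound follows from $\bP(|T(0)|>R)\ge h(R)$ and \eqref{hole}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\delta\in(0,1)$. If $R^4=(8+\delta)\log\ell$, then \eqref{sharp} and a covering by unit discs give
\[
\bP\Big(\max_{|x|\le\ell}\rho(x)>R+1\Big)\le\ell^{-\delta/4+o(1)} .
\]
The upper bound follows from the Borel-Cantelli lemma along $\ell=2^j$.

If $R^4=(8-\delta)\log\ell$, place $c\ell^2/R^2$ disjoint closed discs of radius $R$ in $B(0;\ell)$. A determinantal process with a Hermitian kernel is negatively associated \cite{Lyo}: increasing events that depend on disjoint regions hold simultaneously with probability at most the product of their probabilities. By \eqref{hole}, all the discs meet $Z$ with probability at most
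\[
(1-h(R))^{c\ell^2/R^2}\le\exp(-\ell^{\delta/5})
\]
for large $\ell$. So almost surely one of the discs is empty for every large integer $\ell$. The mass within distance $1$ of its center travels at least $R-1$ under any transport.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem_flux}}\label{sec_app}
Fix $\eta\in C_c^\infty((-1,1)^2)$ whose integer translates sum to $1$, and $\tilde\eta\in C_c^\infty((-2,2)^2)$ equal to $1$ on $[-1,1]^2$. For $p\in\bZ^2$ write $\eta_p=\eta(\cdot/r-p)$ and $\tilde\eta_p=\tilde\eta(\cdot/r-p)$.

Let $|y|\le1$ and $V\in\cV_n(y,r)$. Then $\eta_pV\ne0$ only for $p$ in a set $P\subset\bZ^2\cap B(0;n+3)$ with $\#P\le Cn$. There are at most $C_n$ such sets $P$.

Let $e_\kappa$ run through the vector fields of the form $\cos(\pi j\cdot x/2r)\,v$ or $\sin(\pi j\cdot x/2r)\,v$, where $j\in\bZ^2$ and $v$ is a coordinate vector, and write $|\kappa|=|j|$. Put
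\[
V_{p,\kappa}=\frac{r}{1+|\kappa|}\,\tilde\eta_p\,e_\kappa .
\]
We expand $\eta_pV$ in a Fourier series on the square $rp+(-2r,2r)^2$ and multiply by $\tilde\eta_p$. Using the bounds on four derivatives of $V$, we obtain the uniformly convergent series
\[
\eta_pV=r^{-2}\sum_\kappa a_{p,\kappa}V_{p,\kappa},\qquad|a_{p,\kappa}|\le C(1+|\kappa|)^{-3}.
\]
Let $\omega_\kappa$ be the probability weights proportional to $(1+|\kappa|)^{-3}$. Then
\[
\int V\cdot J\rd x\le Cr^{-2}Y_P,\qquad Y_P=\sum_\kappa\omega_\kappa\sum_{p\in P}\Big|\int V_{p,\kappa}\cdot J\rd x\Big| .
\]
For fixed $\kappa$ and any choice of signs, the field $C^{-1}\sum_{p\in P}\pm V_{p,\kappa}$ satisfies the conditions of ({\bf H2}) with $k\le Cn$. We apply Jensen's inequality in $\kappa$ and sum over the $2^{\#P}$ choices of signs. This gives a constant $C_1$, independent of $n$, with
\[
\log\bE e^{\theta Y_P}\le C_1n(\theta^2r^4+r^2),\qquad0\le\theta\le1/C_1 .
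\]
On the event in the lemma, $Y_P>\epsilon_0nr^4/C$ for some $P$. Take $\theta$ to be a small multiple of $\epsilon_0/C_1$. By Markov's inequality, each $P$ contributes a probability at most $\exp(-2c_1nr^4+C_1nr^2)$, where $c_1>0$ does not depend on $n$. This is at most $C_n\exp(-c_1nr^4)$, and summing over $P$ completes the proof. \qed

\begin{thebibliography}{NSV08}
\bibitem[Ber12]{Ber1} R. J. Berman. Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces. \emph{Int. Math. Res. Not.}, 2012.
\bibitem[Ber24]{Ber2} R. J. Berman. The spherical ensemble and quasi-Monte-Carlo designs. \emph{Constr. Approx.}, 59, 2024.
\bibitem[BDG24]{BDG} R. Butez, S. Dallaporta, and D. Garc\'ia-Zelada. On the Wasserstein distance between a hyperuniform point process and its mean. Preprint, 2024.
\bibitem[ESY25]{ESY} D. Elboim, Y. Spinka, and O. Yakir. Optimal matchings of randomly perturbed lattices. Preprint, 2025.
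\bibitem[GA26]{GA} P. Garc\'ia-Arias. Quantitative equidistribution of eigenvalues of random normal matrices in the Wasserstein distance. arXiv:2603.18313.
\bibitem[GN19]{GN} S. Ghosh and A. Nishry. Gaussian complex zeros on the hole event: the emergence of a forbidden region. \emph{Comm. Pure Appl. Math.}, 72, 2019.
\bibitem[HKPV09]{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag. \emph{Zeros of Gaussian analytic functions and determinantal point processes}. American Mathematical Society, 2009.
\bibitem[HL24]{HL} M. Huesmann and T. Lebl\'e. The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes. Preprint, 2024.
\bibitem[Kne51]{Kne} M. Kneser. \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.}, 5, 1951.
\bibitem[LY24]{LY} R. Lachi\`eze-Rey and D. Yogeshwaran. Hyperuniformity and optimal transport of point processes. Preprint, 2024.
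\bibitem[Lyo14]{Lyo} R. Lyons. Determinantal probability: basic properties and conjectures. In \emph{Proceedings of the International Congress of Mathematicians}, Seoul, 2014.
\bibitem[MT16]{MT} R. Mark\'o and \'A. Tim\'ar. A Poisson allocation of optimal tail. \emph{Ann. Probab.}, 44, 2016.
\bibitem[NS10]{NS} F. Nazarov and M. Sodin. Random complex zeroes and random nodal lines. In \emph{Proceedings of the International Congress of Mathematicians}, Hyderabad, 2010.
\bibitem[NSV07]{NSV} F. Nazarov, M. Sodin, and A. Volberg. Transportation to random zeroes by the gradient flow. \emph{Geom. Funct. Anal.}, 17, 2007.
\bibitem[NSV08]{NSV2} F. Nazarov, M. Sodin, and A. Volberg. The Jancovici-Lebowitz-Manificat law for large fluctuations of random complex zeroes. \emph{Comm. Math. Phys.}, 284, 2008.
\bibitem[Nis10]{Nis} A. Nishry. Asymptotics of the hole probability for zeros of random entire functions. \emph{Int. Math. Res. Not.}, 2010.
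\bibitem[SW21]{SW} R. Shu and J. Wang. Generalized Erd\H{o}s-Tur\'an inequalities and stability of energy minimizers. arXiv:2110.03019.
\bibitem[ST05]{ST3} M. Sodin and B. Tsirelson. Random complex zeroes, III. Decay of the hole probability. \emph{Israel J. Math.}, 147, 2005.
\bibitem[ST06]{ST2} M. Sodin and B. Tsirelson. Random complex zeroes, II. Perturbed lattice. \emph{Israel J. Math.}, 152, 2006.
\bibitem[ST10]{ST4} M. Sodin and B. Tsirelson. Uniformly spread measures and vector fields. \emph{J. Math. Sci.}, 165, 2010.
\end{thebibliography}
\end{document}
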